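\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sN}{\mathsf N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sol}{Sol}

\title[Hypergeometric orthogonal polynomials in Newtonian bases]{On the classification of finite and infinite families of orthogonal polynomials that are hypergeometric in a Newtonian basis}
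\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernstein, Gourevitch and Sahi classified the orthogonal families $\{P_n\}$ whose coefficients in a Newtonian basis have term ratio $N(n,k)/D(k)$, with $N$ and $D$ polynomials. They found ten types. We remove every assumption on the dependence on $n$. If each $P_n$ is a hypergeometric sum with a bounded number of parameters, then the family is a multiple Geronimus transform of a family from the Askey scheme, or an explicit rational spectral transform of a Lommel family. The converse also holds.

We prove a uniform version for finite families, in which only boundedly many consecutive members are assumed to be hypergeometric. As an application we determine the constants left open in the structure theorem for rational HG families, and describe all such families by rational solutions of a discrete Riccati equation.
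\end{abstract}
\maketitle

\section{Introduction}

Most orthogonal polynomials that have a name are terminating hypergeometric series. Bernstein, Gourevitch and Sahi \cite{BGS} asked which orthogonal families have this form, with no second order operator assumed. They answered the question for \emph{HG families}, whose term ratio is a polynomial in the degree $n$ and a rational function of the summation index. Their main theorem gives eight types from the Askey scheme and two types built from Lommel polynomials.

The condition on $n$ excludes well-known hypergeometric families, such as Koornwinder's Jacobi polynomials with point masses \cite{Koo}. For \emph{rational HG families}, whose term ratio is rational in both indices, \cite{BGS} gives a partial structure theorem and poses two questions. Finite families are left for future work there.

This paper has three parts.
\begin{enumerate}[(i)]
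\item We classify the infinite families in which each member is hypergeometric of bounded order in a given Newtonian basis. The parameters may depend on $n$ in any way.
\item We show that boundedly many consecutive hypergeometric members already force the same structure on the earlier ones. This covers finite families.
\item We single out the rational HG families inside this classification.
\end{enumerate}

\subsection{Hypergeometric polynomials}
Fix $R\in\C[s]$ and put $x(s):=-R(s)$. The \emph{Newtonian basis} $\Phi_R$ consists of the polynomials $\Phi_k=\prod_{i=0}^{k-1}(z-x(i))$. We write $P[k]$ for the coefficient of $\Phi_k$ in $P$, with $P[k]=0$ for $k<0$.

\begin{defn}
A polynomial $P$ has \emph{HG order} at most $d$ if there are polynomials $N,D$ of degree at most $d$, not both zero, such that
$$D(k)P[k+1]=N(k)P[k]\quad\text{for all }k\in\Z.$$
\end{defn}

A terminating sum $\sum_k\frac{(a_1)_k\cdots(a_p)_k}{(b_1)_k\cdots(b_q)_k}\zeta^k\Phi_k$ has HG order bounded in terms of $p$ and $q$. Every polynomial has finite HG order, so a bound on the order cannot be dispensed with.

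A \emph{family} is a sequence of monic polynomials $P_n$ with $\deg P_n=n$. Following \cite{BGS}, we call it \emph{quasi-orthogonal} if
\begin{equation}\label{=3t}
zP_n=P_{n+1}+\alpha_nP_n+\beta_nP_{n-1},\qquad P_{-1}=0,\qquad\beta_n\ne0\ \text{ for }n\ge1 .
\end{equation}
By Favard's theorem, this means that there is a \emph{moment functional} $M$ such that $M(P_iP_j)=0$ exactly when $i\neq j$. We put $\fs_M:=\sum_k M(z^k)z^{-k-1}$. For a finite family $P_0,\dots,P_{\sN}$ we require \eqref{=3t} for $n<\sN$. Consecutive members of a quasi-orthogonal family are coprime.

\subsection{The model sequences}
\begin{defn}
Suppose that $\deg R\le2$. Let $q(s)$ be $1$ or $s+a$, and put $\lambda_s:=sq(s)$. Let $w$ be a polynomial with
\begin{equation}\label{=Ask}
w(-1)=0,\qquad \deg\big(w(s-1)+x(s)\lambda_{s-1}\big)\le2 .
\end{equation}
The operator $\cD\Phi_k=\lambda_k\Phi_k-w(k-1)\Phi_{k-1}$ is called an \emph{Askey operator} for $R$. If $\lambda_0,\lambda_1,\dots$ are distinct and the monic eigenpolynomials of $\cD$ are quasi-orthogonal, we call them an \emph{Askey family} for $R$.
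\end{defn}

The equation $\cD Q=\lambda_nQ$ reads
\begin{equation}\label{=eig}
w(k)Q[k+1]=(k-n)q(k+n)Q[k].
\end{equation}
So the Askey families are those of case (a) in the main theorem of \cite{BGS}: Wilson, continuous dual Hahn, continuous Hahn, Meixner, Charlier, Jacobi, Bessel and Laguerre. We denote by $V_{[i,i']}$ the sum of the generalized eigenspaces of $\cD$ for the eigenvalues $\lambda_i,\lambda_{i+1},\dots,\lambda_{i'}$.

The Lommel polynomials are defined by $H_{-1,\gamma}=0$, $H_{0,\gamma}=1$ and
\begin{equation}\label{=Lom}
H_{m+1,\gamma}(y)=(\gamma+m)yH_{m,\gamma}(y)-H_{m-1,\gamma}(y).
\end{equation}
Put $L_n(y^2):=H_{2n,\gamma}(y)$ and $L_n^*(y^2):=y^{-1}H_{2n-1,\gamma+1}(y)$. Up to rescaling, these are the polynomials $E_n^{(\gamma)}$ and $F_{n-1}^{(\gamma+1)}$ of \cite{BGS}. For $\gamma\notin\Z_{\le0}$, the quotients $L_n^*/L_n$ converge in $\C[[z^{-1}]]$ to a series $\fs_\gamma$. It is the expansion of $y^{-1}J_\gamma(2/y)/J_{\gamma-1}(2/y)$, where $z=y^2$.

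Let $A,B\in\C[z^{\pm1}]$ be not both zero. For large $n$, the Laurent polynomial $T_n=AL_n+BL_n^*$ has degree $n+\delta$, with $\delta$ fixed (see \S\ref{subsec:Lom}). We call the sequence of monic multiples of $T_{n-\delta}$ a \emph{Lommel sequence}.

Whenever Lommel polynomials are used below, $R$ is constant and we allow an affine change of $z$ that makes $R=0$. A \emph{model sequence} for $R$ is an Askey family for $R$ or, if $R$ is constant, a Lommel sequence.

\subsection{Main results}

\begin{introthm}[See \S\ref{sec:PfMain}]\label{thm:main}
Let $\{P_n\}_{n=0}^\infty$ be a quasi-orthogonal family with moment functional $M$, and let $R$ be any polynomial. The following are equivalent.
\begin{enumerate}[(i)]
\item The HG orders of the $P_n$ in the basis $\Phi_R$ are bounded.
\item For some $d$, there are arbitrarily long runs of consecutive $P_n$ of HG order at most $d$.
\item There are a model sequence $\{Q_n\}$ for $R$ and an integer $m$ such that $P_n\in\Span(Q_{n-m},\dots,Q_n)$ for all large $n$.
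\item For some polynomial $\pi\ne0$, one of the following holds.
\begin{enumerate}
\item[(W)] The functional $P\mapsto M(\pi P)$ is a moment functional of an Askey family for $R$.
\item[(L)] $R$ is constant, and for some $\gamma\notin\Z_{\le0}$ we have
$$\pi\fs_M=\frac{A'+B'\fs_\gamma}{A+B\fs_\gamma},\qquad \begin{pmatrix}A&B\\A'&B'\end{pmatrix}\in GL_2(\C[z^{\pm1}]).$$
\end{enumerate}
\end{enumerate}
In particular, these conditions imply $\deg R\le2$.
\end{introthm}

The ten types of \cite{BGS} occur in (iii) with $m=0$. In (iv), the polynomial $\pi$ is arbitrary.

\begin{introthm}[See \S\ref{sec:PfMain}]\label{thm:fin}
For every $d$ there is $m=m(d)$ with the following property. Let $\deg R\le d$, and let $P_0,\dots,P_{\sN}$ with $\sN\ge m$ be a finite quasi-orthogonal family whose last $m$ members have HG order at most $d$. Then one of the following holds.
\begin{enumerate}
\item[(W)] There is an Askey operator for $R$ such that $P_n\in V_{[n-m,n]}$ for $0\le n\le\sN-m$.
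\item[(L)] $R$ is constant, and there are $\gamma\in\C$ and $A,B\in\Span(z^{-m},\dots,z^m)$ such that
$$P_n\in\Span\{AL_i+BL_i^*:|i-n|\le m\}\quad\text{for }m\le n\le\sN-m.$$
\end{enumerate}
\end{introthm}

Here $w$ may vanish at a non-negative integer, as for the Racah, Hahn, dual Hahn and Krawtchouk polynomials. The eigenvalues may also coincide, as for the para-Racah and para-Krawtchouk polynomials \cite{Para}.

\subsubsection{Results on rational HG families}
We call a family \emph{rational} if there are $N,D\in\C[u,s]$, not both zero, with $D(n,k)P_n[k+1]=N(n,k)P_n[k]$ for all $n\geq0$ and all $k$. The rational HG families of \cite{BGS} are those for which $N$ and $D$ can be taken coprime. For large $n$, a model sequence satisfies \eqref{=3t} with rational coefficients $\alpha(n),\beta(n)$.

\begin{introthm}[See \S\ref{sec:PfRat}]\label{thm:rat}
A quasi-orthogonal family $\{P_n\}_{n=0}^\infty$ is rational if and only if there are a model sequence $\{Q_n\}$, a polynomial $\pi$ of degree $m\ge0$, and a unit $\rho(u)$ of the ring $\C(u)[z]/(\pi)$, with the following properties.
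\begin{enumerate}[(i)]
\item $\rho(u)+\alpha(u)+\beta(u)/\rho(u-1)=z$.
\item The elements $\rho_i:=\big(\rho(u-1)\cdots\rho(u-i)\big)^{-1}$, $1\le i\le m$, form a basis of this ring over $\C(u)$.
\item For large $n$ we have $P_n=Q_n+\sum_{i=1}^ma_i(n)Q_{n-i}$, where the $a_i\in\C(u)$ are defined by $1+\sum a_i\rho_i=0$.
\end{enumerate}
In this case $N/D=f_0(u,s)\,g(u,s+1)/g(u,s)$, where $g\in\C(u,s)$ and $f_0$ is the term ratio of an Askey family or of $\{L_n\}$.
\end{introthm}

The second question of \cite[\S1.3.1]{BGS} asks which factors $g$ can occur. Theorem \ref{thm:rat} describes them, through formula \eqref{=g} below. The first question asks for the constants in the exceptional case of the structure theorem.

\begin{introcor}[See \S\ref{sec:PfRat}]\label{cor:const}
Suppose that a quasi-orthogonal rational HG family has term ratio
$$\frac{(s-u)(s-u-b)\,q(s+u)}{(s+1)(s+d)}\cdot\frac{g(u,s+1)}{g(u,s)},\qquad \deg q=2,\quad g\in\C(u,s).$$
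Then $d\in\frac12+\Z$, and the two roots of $q$ are congruent to $0$ and $-b$ modulo $\Z$.
\end{introcor}

\begin{rem}
Our proof gives no explicit value for $m(d)$. We do not tabulate the solutions $\rho$ in Theorem \ref{thm:rat} family by family, and we do not treat basic hypergeometric series.
\end{rem}

\subsection{Background and related results}
The closest earlier work is \cite{BGS}. We take two ideas from it: attaching a one-dimensional difference module to the coefficients, and bounding degrees by a substitution of the form $s=nX$. The arguments of \cite{BGS} use rationality in $n$, so we do not rely on its theorems. Classifications that start from a bidiagonal operator in a Newtonian basis are given in \cite{VZ,VS1,VS2}, and \cite{KLS} is the standard reference for the Askey scheme.

The transformations in Theorem \ref{thm:main}(iv) are known: see \cite{DGM} for multiple Geronimus transformations and \cite{Zhe} for rational spectral transformations. The construction in Theorem \ref{thm:rat} is a Darboux transformation, as used in \cite{GH}. The content of our theorems is that nothing else occurs.

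Lemma \ref{lem:tri} is a form of the Askey--Wilson relations \cite{TV}. The normal form of \S\ref{subsec:normal} is a variant of Gosper's \cite{PWZ}. The idea that a fourth order equation for orthogonal polynomials is a tensor product of second order equations goes back to Hahn \cite{Hah}.

\subsection{Main ideas and structure of the paper}
We pass to an ultraproduct and study the polynomials $P_{\nu+j}$, $j\in\Z$, near an infinitely large index $\nu$. Section \ref{sec:prel} collects the preliminaries. In \S\ref{sec:mod} we choose $\nu$ so that the zeros and poles of the term ratio move along straight lines as $j$ varies. This replaces rationality in $n$. In \S\ref{sec:deg} we bound the number of lines by counting dimensions in a scaling limit.

Two cases remain. We identify them in \S\ref{sec:W} and \S\ref{sec:L}, and in each case we run the recurrence backwards from $\nu$ to small $n$. The theorems are deduced in \S\S\ref{sec:PfMain}--\ref{sec:PfRat}.

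\section{Preliminaries}\label{sec:prel}
We identify a polynomial with its sequence of coefficients. On sequences, $s$ acts as multiplication by $k$, and $(Sc)(k)=c(k+1)$. Multiplication by $z$ becomes the operator
$$Z=S^{-1}+x(s).$$

\subsection{Ultrapowers}
Fix a non-principal ultrafilter on $\mathbb N$, and let $F$ and $\Z^*$ be the ultrapowers of $\C$ and $\Z$ (see \cite{Gol}). Ultraproducts of sets, functions or polynomials are called \emph{internal}. By {\L}o\'s's theorem, first order statements transfer to them, including induction.

Elements of $\Z$ are \emph{standard}, and the other elements of $\Z^*$ are \emph{unlimited}. \emph{Bounded} means bounded by a standard integer. The letters $j,m,C$ denote standard integers, and $F[s]$, $F[z^{\pm1}]$ are the ordinary polynomial rings. A \emph{coset} is a coset of $\Z$ in $F$. The field $F$ is algebraically closed and has the cardinality of the continuum, so it is abstractly isomorphic to $\C$.

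A point of an interval in $\Z^*$ is \emph{interior} if its distance to both ends is unlimited. We use two principles.
\begin{enumerate}
\item[(B)] If an internal function with values in $\Z^*_{\ge0}\cup\{\infty\}$ is standard at all interior points of an interval, then it is bounded on every subinterval with interior ends. Indeed, it attains a maximum there.
\item[(O)] An internal set that contains all standard $j\ge j_0$ contains $[j_0,J]$ for some unlimited $J$.
\end{enumerate}

\subsection{Supports of solutions}
Let $\alpha_j\in F$ and $\beta_j\in F^\times$ be given for $j\in\Z$. A \emph{solution} on a coset $\xi$ is a collection of functions $u_j$ on $\xi$, with values in an $F[\eps]$-module, such that
\begin{equation}\label{=sol}
u_j(k-1)+\big(x(k+\eps)-\alpha_j\big)u_j(k)=u_{j+1}(k)+\beta_ju_{j-1}(k).
\end{equation}
For $F$-valued solutions, $\eps$ acts by zero.

\begin{lem}\label{lem:supp}
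Let $u$ be a non-zero solution.
\begin{enumerate}[(i)]
\item If $u_j$ and $u_{j+1}$ vanish on $[k_1,k_2]$, then $u_{j-i}$ and $u_{j+1+i}$ vanish on $[k_1+i,k_2]$ for $i\ge0$. The ends $k_1,k_2$ may be infinite.
\item If in addition $u_{j+1}(k_1-1)\ne0$, then $u_{j+1+i}(k_1-1+i)\neq0$ for $0\le i\le k_2-k_1+1$. If $u_j(k_1-1)\neq0$, the same holds for $u_{j-i}$.
\item If each $u_j$ vanishes for $k\ll0$, then $\min(\supp u_j\cup\supp u_{j+1})$ does not depend on $j$.
\item If each $u_j$ vanishes for $k\gg0$, then $\sigma_j:=\max\supp u_j$ equals $\pm j+\mathrm{const}$ for $j\gg0$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) follow from \eqref{=sol} by induction on $i$, and (iii) follows from (i).

For (iv), equation \eqref{=sol} gives $\sigma_j+1\le\max(\sigma_{j-1},\sigma_{j+1})$, with equality if $\sigma_{j-1}\ne\sigma_{j+1}$. If $\sigma_j\ge\sigma_{j-1}$ for some $j$, then $\sigma_{i+1}=\sigma_i+1$ for all $i\ge j$. Otherwise the sequence is strictly decreasing, and $\sigma_{j-1}=\sigma_j+1$ for all $j$.
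\end{proof}

\subsection{Askey operators}
By \eqref{=Ask} there is a partial fraction expansion
\begin{equation}\label{=pf}
\frac{w(s-1)}{(s-n-1)q(s+n-1)}+x(s)=\mu_n^+\frac{q(s+n)}{s-n-1}+\mu_n^0+\mu_n^-\frac{s-n}{q(s+n-1)} .
\end{equation}
If $q=s+a$, it is valid for $2n+a\notin\{0,\pm1\}$, with
$$\mu_n^+=\frac{w(n)}{(2n+a)(2n+a+1)},\qquad\mu_n^-=\frac{w(-n-a)}{(2n+a)(2n+a-1)}.$$
If $q=1$, then $\mu^+_n=w(n)$, and $\mu_n^-$ is the coefficient of $s^2$ in $w(s-1)+x(s)(s-n-1)$.

For generic parameters, \eqref{=eig} shows that the monic eigenpolynomials satisfy
\begin{equation}\label{=cont}
(k-n-1)Q_{n+1}[k]=\mu_n^+q(k+n)Q_n[k].
\end{equation}
By \eqref{=pf} they then satisfy \eqref{=3t} with $\alpha_n=\mu_n^0$ and $\beta_n=\mu^+_{n-1}\mu_n^-$. The next two lemmas apply to degenerate parameters as well.

\begin{lem}\label{lem:tri}
For every Askey operator, $zV_{[i,i']}\subset V_{[i-1,i'+1]}$.
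\end{lem}
\begin{proof}
There is a polynomial $\Theta(\lambda,\lambda')$, depending polynomially on the parameters, such that
$$\Theta(\lambda,\lambda_n)=(\lambda-\lambda_{n-1})(\lambda-\lambda_n)(\lambda-\lambda_{n+1}).$$
Let $\cD_l$ and $\cD_r$ denote composition with $\cD$ on the left and on the right. For generic parameters, the three-term recurrence gives $\Theta(\cD_l,\cD_r)Z=0$. This identity is polynomial in the parameters, so it always holds. Hence the component of $Z$ from the generalized $\lambda'$-eigenspace to the generalized $\lambda$-eigenspace vanishes unless $\Theta(\lambda,\lambda')=0$.
\end{proof}

\begin{lem}\label{lem:low}
Let $q=s+a$ with $a\in\Z$, and let $2i+a\ge3$. Let $Q_i,Q_{i+1}$ be monic of degrees $i,i+1$, and suppose that \eqref{=eig} for $Q_i$ and \eqref{=cont} hold with $n=i$. Put $Q:=(z-\mu_i^0)Q_i-Q_{i+1}$. Then $\deg Q\le i-1$ and $\cD Q=\lambda_{i-1}Q$. If $\deg Q=i-1$, then the monic multiple $Q_{i-1}$ of $Q$ satisfies \eqref{=cont} with $n=i-1$.
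\end{lem}
\begin{proof}
Clear the denominators in \eqref{=pf}, put $n=i$ and $s=k$, multiply by $Q_i[k]$, and use the hypotheses. After cancelling $k-i-1$ we get
\begin{equation}\label{=low}
(k+i+a-1)Q[k]=\mu_i^-(k-i)Q_i[k].
\end{equation}
This also holds for $k=i+1$, where both sides vanish. It gives $\deg Q\le i-1$ and $Q[i-1]=\mu_{i-1}^+\mu_i^-$, and the last claim follows.

Combining \eqref{=low} with \eqref{=eig} for $Q_i$ gives \eqref{=eig} for $Q$ with $n=i-1$, except at $k=\sigma:=-i-a$. At that point $w(\sigma)Q_i[\sigma+1]=0$, and so $w(\sigma)Q_{i+1}[\sigma+1]=0$ by \eqref{=cont}. Hence the left side of \eqref{=eig} is $w(\sigma)Q_i[\sigma]$. By \eqref{=low}, the right side is $\mu_i^-(\sigma-i)(\sigma-i+1)Q_i[\sigma]$, which is the same.
\end{proof}

\subsection{Lommel polynomials}\label{subsec:Lom}
We use the following formulas \cite[\S\S9.6--9.65]{Wat}:
\begin{gather}
L_n[k]=(-1)^{n-k}\tbinom{n+k}{2k}(\gamma+n-k)_{2k},\qquad L_n^*[k]=(-1)^{n-k-1}\tbinom{n+k}{2k+1}(\gamma+n-k)_{2k+1},\label{=Lcoef}\\
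H_{m+1,\gamma-1}=(\gamma-1)yH_{m,\gamma}-H_{m-1,\gamma+1},\label{=Lom2}\\
y\tfrac{d}{dy}H_{m,\gamma}=-(m+2)H_{m,\gamma}+2y^{-1}(H_{m+1,\gamma}-H_{m+1,\gamma-1}).\label{=Lom3}
\end{gather}
By \eqref{=Lom}, both $L_n$ and $L_n^*$ satisfy
\begin{equation}\label{=Lrec}
(\gamma+2n)zL_n=\frac{L_{n+1}+L_n}{\gamma+2n+1}+\frac{L_n+L_{n-1}}{\gamma+2n-1}\qquad(n\ge1),
\end{equation}
and $L_nL_{n+1}^*-L_{n+1}L_n^*=\gamma+2n+1$.

Let $\gamma\notin\Z_{\le0}$. Then $L_n\fs_\gamma-L_n^*$ has degree exactly $-n-1$. So the $L_n$ are orthogonal for the functional whose series is $\fs_\gamma$, and $\fs_\gamma$ is not rational. It follows that $\deg(AL_n+BL_n^*)=n+\delta$ for large $n$, where $\delta=\deg(A+B\fs_\gamma)$.

\section{From hypergeometric polynomials to one-dimensional modules}\label{sec:mod}
In \S\S\ref{sec:mod}--\ref{sec:L} we fix $d$, an ultraproduct $\{P_n\}$ of finite quasi-orthogonal families, and a polynomial $R\in F[s]$. We assume that $P_n$ has HG order at most $d$ for all $n$ in an interval $I$ of unlimited length. These four sections prove the following statement.

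\begin{prop}\label{prop:key}
There are $\nu\in I$ and a standard $m$ such that one of the following holds over $F$.
\begin{enumerate}
\item[(W)] There is an Askey operator for $R$ with $P_n\in V_{[n-m,n]}$ for $0\le n\le\nu$. Its eigenpolynomials of standard degree form an Askey family.
\item[(L)] $R$ is constant, and there are $\gamma\in F\smallsetminus\Z_{\le0}$ and $A,B\in F[z^{\pm1}]$ with the following property. Put $T_l=AL_l+BL_l^*$ and $\delta=\deg(A+B\fs_\gamma)$. Then $P_n\in\Span(T_{n-\delta-m},\dots,T_{n-\delta})$ for all $n\le\nu$ above some standard bound.
\end{enumerate}
\end{prop}

\subsection{The module}
Let $\nu$ be an interior point of $I$. For $j\in\Z$, let $c_j:\Z^*\to F$ be the coefficient sequence of $P_{\nu+j}$, and write $\alpha_j,\beta_j$ for $\alpha_{\nu+j},\beta_{\nu+j}$. The restriction of $c$ to any coset in $\Z^*$ is a solution.

Put $K:=F(s)$, and let $\cA$ be the algebra generated by $F[s]$ and $S^{\pm1}$. Define
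$$\cV:=K\otimes_{F[s]}\sum_j\cA c_j,$$
and let $t_j\in\cV$ be the image of $c_j$. Thus $t_j=0$ if and only if $c_j$ has finite support. By the recurrence, all the $t_i$ lie in $F[Z]t_j+F[Z]t_{j+1}$, for any $j$.

\begin{lem}\label{lem:dim1}
We have $\dim_K\cV=1$, and $t_j=0$ for at most one $j$.
\end{lem}
\begin{proof}
We first show that no non-zero polynomial $\pi(Z)$ kills all the $t_j$. Otherwise $\pi(Z)c_j$ would be a solution on $\nu+\Z$ with finite supports, ending at $\nu+j+\deg\pi$. For $j\to-\infty$ this contradicts Lemma \ref{lem:supp}(iii). In particular $\cV\ne0$.

Suppose that $t_j=t_{j'}=0$ with $j<j'$. Then $t_{j+1}$ generates all the $t_i$ over $F[Z]$, and it is killed by a monic polynomial in $Z$. This is impossible.

By hypothesis, each $Kt_j$ is stable under $S^{\pm1}$. So $(Z-\alpha_j)t_j=r_jt_j$ for some $r_j\in K$, and
$$t_{j+1}=r_jt_j-\beta_jt_{j-1}.$$
Suppose that $\dim\cV\neq1$. Then any two consecutive $t_j$ form a basis. Write $St_j=f_jt_j$. Applying $S$ to the displayed relation and comparing components, we get $f_{j+1}=f_{j-1}$ and $S(r_jt_j)=f_{j+1}r_jt_j$.

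It follows that $r_0r_1$ is $S$-invariant, hence constant. It also follows that $(Z-\alpha_1)r_0t_0=r_1r_0t_0$ and $(Z-\alpha_0)r_1t_1=r_0r_1t_1$. So $(Z-\alpha_0)(Z-\alpha_1)-r_0r_1$ kills $t_0$ and $t_1$, a contradiction.
\end{proof}

By the lemma, for every interior $n$ there is a non-trivial relation $D'_n(s)P_{n+1}=N'_n(s)P_n$ of standard degree between the coefficient sequences. By (B), after shrinking $I$ these degrees are at most some $C$.

If the support of $P_{n+1}$ is finite, then $N'_n=0$, so this support has at most $C$ points. Hence the set of such indices is internal, and it meets each coset at most once. We shrink $I$ again to avoid it. Now for all $n\in I$ we have
\begin{equation}\label{=rel}
D_n(s)SP_n=N_n(s)P_n,\qquad D'_n(s)P_{n+1}=N'_n(s)P_n,
\end{equation}
with four non-zero polynomials of bounded degree. The quotients $N_n/D_n$ and $N_n'/D_n'$ are unique, and they are internal functions of $n$.

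\subsection{A normal form}\label{subsec:normal}
For each coset $\xi$, embed $\cV$ into the functions $\xi\to F((\eps))$ so that $s$ acts as $k+\eps$ and $S$ acts as the shift. To do this, prescribe the value of $t_0$ at one point and propagate it by $St_0/t_0$. The $t_j$ then form a solution on $\xi$.

Write $\ord_kt$ for the $\eps$-adic order of $t$ at $k$. For $t\ne0$ it has limits $v_\pm(\xi)$ as $k\to\pm\infty$ in $\xi$, and these do not depend on $t$.

Let $g_j$ be the quotient of $t_j$ by the reduced denominator of $t_{j+1}/t_j$. Then $\ord g_j=\min(\ord t_j,\ord t_{j+1})$. Every $t_i$ lies in $\cA g_j$, so the minimum of $\ord g_j$ on $\xi$ does not depend on $j$. We scale the embedding so that this minimum is $0$.

\begin{prop}\label{prop:normal}
For a suitable interior $\nu$, there are monic $p,q\in F[s]$, a non-zero $w\in F[s]$, and polynomials $G_j$ of bounded degree, such that for all $j\in\Z$
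\begin{equation}\label{=normal}
t_j=G_jt_j^0,\qquad St_j^0=\frac{p(s-j)q(s+j)}{w(s)}t_j^0,\qquad t^0_{j+1}=\frac{q(s+j)}{p(s-j-1)}t_j^0 .
\end{equation}
Moreover, no two of $p,q,w$ have roots in the same coset.
\end{prop}
\begin{proof}
Put $r(\nu):=\sum_\xi(v_+(\xi)+v_-(\xi))$. This is at most the number of zeros and poles of $Sg_0/g_0$, so it is bounded. Choose an interior $\nu$ at which it takes its maximal value $r$.

Define $\hat g_j\in\cV$, up to a scalar, as follows. In each coset and for each $l$, the set $\{\ord\hat g_j\le l\}$ is the convex hull of the set $\{\ord g_j\le l\}$. Then $g_j/\hat g_j$ is a polynomial, and $S\hat g_j/\hat g_j$ has exactly $r(\nu)$ zeros and poles.

We claim that $\deg(g_j/\hat g_j)$ is bounded. For $n\in I$, let $g$ be the element attached in the same way to the pair $(P_n,P_{n+1})$. Let $b(n)$ be the least degree of a polynomial $G$ such that $(Sg/g)(G/SG)$ has at most $r$ zeros and poles. The function $b$ is internal. By the maximality of $r$, it is standard at all interior points. By (B), the numbers $b(\nu+j)$ are bounded.

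Take such a $G$ for $n=\nu+j$. The order function of $g_j/G$ is at most that of $g_j$, has the same limits $v_\pm$, and has total variation at most $r=r(\nu)$. So in each coset it decreases to the minimum $0$ and then increases. Thus $\ord(g_j/G)\le\ord\hat g_j$ and $\deg(g_j/\hat g_j)\le\deg G$. This proves the claim.

For $l\ge0$, the reduction of $t$ modulo $\eps^{l+1}$ is a non-zero solution on $\xi$. By Lemma \ref{lem:supp}(iii) and (iv), a finite left end of $\{\ord\hat g_j\le l\}$ is constant, and a finite right end is $\pm j+\mathrm{const}$ for $j\gg0$. These ends determine the poles and zeros of $S\hat g_j/\hat g_j$. Its leading coefficient does not depend on $j$. Hence, for $j\ge j_0$,
$$\frac{N_{\nu+j}}{D_{\nu+j}}=\frac{SG_j}{G_j}\cdot\frac{p(s-j)q(s+j)}{w(s)}$$
with $G_j$ of degree at most some $m$.

By (O), this persists for $j_0\le j\le J$ with $J$ unlimited. Replace $\nu$ by $\nu+j_1$, where $j_1$ is an interior point of $[j_0,J]$. Avoiding finitely many cosets in the choice of $j_1$ gives the last assertion. The third formula in \eqref{=normal} holds after rescaling the $G_j$.
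\end{proof}

We fix this $\nu$. The order of $t_j^0$ is now monotone on each coset, and it is $0$ on a ray. Put
$$\cM:=\{t\in\cV:\ord_kt\ge0\text{ for all }k\}.$$
A non-zero $t\in\cM$ has order $0$ somewhere in each coset. So at each point some shift of $t$ has order $0$, and therefore $\cA t=\cM$. Thus $\cM$ is a simple $\cA$-module.

We call an element of $\cV$ \emph{pure} if its ratio $St/t$ is obtained from $pq/w$ by moving roots by standard integers. The order of a pure element is monotone on each coset, so all pure elements lie in $\cM$.

\subsection{Back to the coefficients}
The relations \eqref{=rel} allow the coefficients to jump at finitely many places, and $\cV$ does not see such jumps. We now exclude them.

\begin{prop}\label{prop:phi}
For every coset $\xi\subset\Z^*$ there is $\kappa_\xi\in F$ such that $c_j=\kappa_\xi\cdot(t_j\bmod\eps)$ on $\xi$, for all $j$. Consequently there is an isomorphism of $\cA$-modules $\varphi:\cM\to\sum_j\cA c_j$ with $\varphi(t_j)=c_j$.
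\end{prop}
\begin{proof}
Put $\tau_j:=t_j\bmod\eps$ and $\Omega:=\{(j,k):\ord_kt_j^0=0\}$. Call the roots of $G_jD_{\nu+j}D'_{\nu+j}$ the \emph{breaks} of column $j$. Each column has at most $C$ breaks. Inside $\Omega$, the function $\tau_j$ vanishes only at breaks.

Both $c$ and $\tau$ satisfy \eqref{=rel}. So on an interval in $\Omega$ without breaks, the pair $(c_j,c_{j+1})$ is a constant multiple of $(\tau_j,\tau_{j+1})$. Put $W:=11^{C+1}(C+1)$.

\smallskip
\emph{Claim.} Let $u=c-\kappa\tau$ with $\kappa\in F$. Suppose that the pair $(u_j,u_{j+1})$ vanishes on $(\sigma,\sigma+W]$ but not at $\sigma$. Then the box $|j'-j|\le W+1$, $|k-\sigma|\le W$ is not contained in $\Omega$.

\smallskip
Suppose that it is. By Lemma \ref{lem:supp}(i) and (ii), we can renumber the columns, possibly reversing their order, so that for $0\le i\le W$
$$u_i(\sigma+i)\ne0,\qquad u_i=0\ \text{ on }(\sigma+i,\sigma+W].$$
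Put $k_0:=\sigma+W-1$. The intervals $[k_0-10h,k_0-h]$, for $h=11^l(C+1)$ and $0\le l\le C$, are disjoint. On one of them there are no breaks for the pair of columns $W-1,W$, and there $u=\kappa'\tau$ in both columns.

By Lemma \ref{lem:supp}(i), we have $u_i=\kappa'\tau_i$ on $[k_0-5h,k_0-h]$ for $i=W-1-5h$. But $u_i$ is non-zero at $k_0-5h$ and zero at the other $4h>C$ points. So $\kappa'\neq0$, and $\tau_i$ has more than $C$ zeros in $\Omega$. This contradiction proves the claim.

\smallskip
Suppose that $pq$ has no root in $\xi$. Then $\Omega$ contains a half-plane $k\ge k_1$. Choose $\kappa$ so that $u_0$ and $u_1$ vanish for $k\gg0$. If $u\ne0$, then by Lemma \ref{lem:supp}(ii) the right end of the support tends to $+\infty$ in one direction of $j$. This contradicts the claim.

Suppose that $p$ has a root in $\xi$. The case of $q$ is symmetric. Then $\Omega$ is a half-plane $k\le j+k_1$. Choose $\kappa$ so that $u_0$ and $u_1$ vanish for $k\ll0$. If $u\ne0$, let $k_0$ be the left end given by Lemma \ref{lem:supp}(iii), and take $j$ very large.

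There is an interval of $W$ points without breaks, lying to the right of $k_0$ and at bounded distance from it. On this interval, $u-\kappa'\tau$ vanishes in the columns $j,j+1$ for some $\kappa'$. By the claim, the vanishing extends to all smaller $k$. Taking $k\ll0$ gives $\kappa'=0$, and taking $k=k_0$ then gives a contradiction.

So every $\cA$-linear relation among the $t_j$ holds among the $c_j$. This defines $\varphi$, which is injective because $\cM$ is simple.
\end{proof}

We draw two consequences. On the coset $\Z$, all the $c_j$ vanish for $k<0$, while $c_0(0)$ and $c_1(0)$ are not both zero, by coprimality. Hence $w$ has a root in $\Z$ and has no root in $\Z_{\ge0}$. If its largest root in $\Z$ is $-1-r$, then all the $G_j$ are divisible by $(s+1)\cdots(s+r)$. We move this factor into $t_j^0$.

In the same way, the support of $c_j$ ends at $\nu+j$. So $p$ has a root in $\nu+\Z$, and we can move it to $\nu$. Thus we may assume that
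\begin{equation}\label{=roots}
p(\nu)=0,\qquad w(-1)=0,\qquad w(k)\ne0\ \text{ for }k\in\Z_{\ge0}.
\end{equation}

\section{The degrees of $R$, $p$, $q$ and $w$}\label{sec:deg}
Put $d_1:=\deg p\ge1$, $d_2:=\deg q$, $d_3:=\deg w\ge1$ and $e:=\deg R$.

\begin{prop}\label{prop:deg}
Either $e\le2$, $d_1=1$ and $d_2\le1$, or $R$ is constant and $d_1=d_2=d_3=2$.
\end{prop}

In this section we identify $F$ with $\C$, and shift $z$ so that $x(0)=0$. Let $m$ bound the degrees of the $G_j$. Put
$$\sigma:=d_1+d_2,\qquad\Delta:=d_1-d_2,\qquad\chi(X):=\frac{(X+1)^{d_2}}{(X-1)^{d_1}}.$$

\subsection{The scaling limit}
For $b\ge0$, consider the span of the functions $t_{j+i}/t_j^0$, $|i|\le b$, in the variable $X=s/j$. They have the common denominator $\prod_{i=1}^bp(s-j-i)q(s+j-i)$, and their numerators have bounded degree. We let $j\to+\infty$ along a subsequence such that, for every $b$, the spaces of numerators converge in a Grassmannian. This gives nested spaces $\cL_b\subset\C(X)$ with the following properties.
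\begin{enumerate}[(a)]
\item $\dim\cL_b\le2b+1$. So the elements of $\cL_b$ have at most $2b+1$ different orders at any point.
\item The elements of $\cL_b$ have degree at most $b|\Delta|+m$.
\item $\cL_{|i|}$ contains an element $\psi_i=\bar G_i\chi^i$, where $\bar G_i\neq0$ is a polynomial of degree at most $m$.
\item $\bar z\cL_b\subset\cL_{b+1}$, where
$$\bar z=\kappa_0\frac{X^{d_3}}{(X-1)^{d_1}(X+1)^{d_2}}+\kappa_1X^e .$$
\end{enumerate}
Here $\kappa_0\ne0$ exactly when $d_3-\sigma\ge e$, and $\kappa_1\ne0$ exactly when $x\neq0$ and $e\ge d_3-\sigma$. To see (d), note that $Z$ sends $h(s)t_j^0$ to
$$\Big(\frac{w(s-1)\,h(s-1)}{p(s-j-1)q(s+j-1)}+x(s)h(s)\Big)t_j^0 ,$$
and divide by the appropriate power of $j$. Applying (b) to $\bar z^b\psi_0$ gives $\deg\bar z\le|\Delta|$.

\begin{lem}\label{lem:Laurent}
If $\kappa_0\ne0$, then $\bar z\in\Span(\chi^{-1},1,\chi)$.
\end{lem}
\begin{proof}
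Let $\mu=\max(d_1,d_2)$. Put $X_0=1$ if $d_1\ge d_2$, and $X_0=-1$ otherwise. One of the functions $\chi^{\pm1}$ has $X_0$ as its only pole, of order $\mu$. The function $\bar z$ also has a pole of order $\mu$ at $X_0$.

We claim that all non-zero elements of $\bigcup_b\cL_b$ have congruent orders at $X_0$ modulo $\mu$. If two of them do not, then their multiples by powers of $\bar z$ give $2b-O(1)$ different negative orders in $\cL_b$. The $\psi_i$ give at least $b/(m+1)-O(1)$ different positive orders. This contradicts (a).

By successive approximation, each $\psi_i/\psi_0$ therefore expands at $X_0$ as a Laurent series in $1/\bar z$. By L\"uroth's theorem, $\bar z$ and these quotients generate a field $\C(Y)$. The map $X\mapsto Y$ has ramification index $\mu$ at $X_0$.

Since $\bar G_i\chi^i/\bar G_0\in\C(Y)$ for all $i$, letting $i\to\infty$ shows that the order of $\chi$ divided by the ramification index is constant on every fibre of $Y$. Hence $\{X_0\}$ is a fibre, and $\deg Y=\mu$.

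The rest of the divisor of $\chi$ is a union of fibres and has at most two points. If it consisted of two fibres, then $\mu\ge2$ and $Y$ would be totally ramified at three points, contrary to the Riemann--Hurwitz formula. So the divisor of $\chi$ is a difference of two fibres, and $\C(Y)=\C(\chi)$.

Finally, $\bar z$ has poles only at $1,-1,\infty$, of orders at most $d_1,d_2,|\Delta|$. So as a function of $\chi$ it has at most simple poles, at $0$ and $\infty$ only.
\end{proof}

\subsection{Proof of Proposition \ref{prop:deg}}
Suppose that $\kappa_0=0$. Then $\bar z=\kappa_1X^e$ with $e\ge1$, so $\bar z-\bar z(1)$ has a simple zero at $1$. Consider the elements $(\bar z-\bar z(1))^l\psi_i$ with $l\le d_1+m$ and $|i|\le b$. They lie in $\cL_{b+O(1)}$ and have at least $2d_1b-O(1)$ different orders at $1$. Hence $d_1\le1$. Likewise $d_2\le1$, and then $e\le|\Delta|\le1$.

Suppose now that $\kappa_0\ne0$. Put
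$$\tau:=\log(\chi/\chi(0))=\sigma X+\tfrac{\Delta}{2}X^2+\tfrac\sigma3X^3+\cdots.$$
By Lemma \ref{lem:Laurent}, $\bar z=b_1\sinh\tau+b_2(\cosh\tau-1)$ near $0$. So $\bar z$ vanishes at $0$ to order $1$ or $2$.

\emph{Case 1: $\kappa_1\ne0$.} Then $\bar z=\kappa_1X^e+O(X^{e+\sigma})$, so $e\in\{1,2\}$. If $\sigma=1$ we are done. Let $\sigma\ge2$. We must show that $d_1=d_2=1$.

If $e=2$, then $b_1=0$. The coefficient of $X^3$ gives $\Delta=0$. The coefficient of $X^4$ is then $b_2(\sigma^2/3+\sigma^4/24)\ne0$, so $\sigma=2$.

If $e=1$, the coefficient of $X^2$ gives $b_2=-b_1\Delta/\sigma^2$. The coefficient of $X^3$ is then
$$b_1\Big(\frac\sigma3+\frac{\sigma^3}6-\frac{\Delta^2}{2\sigma}\Big),$$
which is non-zero because $|\Delta|\le\sigma$. So $\sigma=2$. If $(d_1,d_2)=(2,0)$, then $\bar z=\kappa_0X^3/(X-1)^2+\kappa_1X$ has a non-zero residue at $1$. It is then not a function of $(X-1)^2$, contrary to the lemma.

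\emph{Case 2: $\kappa_1=0$.} Then $d_3\le2$. So $e<d_3-\sigma\le1$ or $x=0$, and in either case $R$ is constant. By the lemma, $X^{d_3}$ is a product of two linear combinations of $(X-1)^{d_1}$ and $(X+1)^{d_2}$.

Each factor is a monomial, and its degree is at most $1$ because $\chi'(0)\ne0$. Since $d_3\ge1$, one factor is a multiple of $X$. If $\max(d_1,d_2)\ge2$, this forces $d_1=d_2=2$. Both factors are then multiples of $X$, and $d_3=2$. \qed

\section{The Askey case}\label{sec:W}
Assume that $e\le2$, $p=s-\nu$ and $d_2\le1$. We prove Proposition \ref{prop:key}(W). Throughout we write $n=\nu+j$.

\subsection{Construction of the operator}
Let $m:=\max_j\deg G_j$. If $d_2=0$, put $t'_n:=t_j^0$. If $d_2=1$, write $q(s+j)=s+n+a_0$, and put $a:=a_0+m$ and $t'_n:=(s+n+a_0)_m\,t_j^0$. From now on, $q$ denotes $1$ or $s+a$ respectively. Then
\begin{equation}\label{=tprime}
w(s)St_n'=(s-n)q(s+n)t_n',\qquad (s-n-1)t'_{n+1}=q(s+n)t_n' .
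\end{equation}
For $0\le i\le m$, the quotient $t'_{n-i}/t_j^0$ equals $(s-n)_i$ or $(s-n)_i(s+n+a_0)_{m-i}$. These polynomials form a basis of the polynomials of degree at most $m$. In the second case this uses $2\nu+a_0\notin\Z$, which holds by Proposition \ref{prop:normal}. Hence
\begin{equation}\label{=span}
t_j\in\Span(t'_{n-m},\dots,t'_n)\quad\text{for all }j.
\end{equation}

Choose $j$ with $\deg G_j=m$, so that $t_j/t'_{n-m}$ has degree $0$. By \eqref{=span} and the recurrence, the function $Zt_j/t_j=S^{-1}t_j/t_j+x$ has degree at most $1-d_2$. In particular, $S^{-1}t_j/t_j$ has degree at most $2$. It differs from
$$S^{-1}t'_{n-m}/t'_{n-m}=\frac{w(s-1)}{\lambda_{s-1}-\lambda_{n-m}}$$
by a factor $1+O(s^{-2})$. So $w(s-1)/(\lambda_{s-1}-\lambda_{n-m})+x(s)$ has degree at most $1-d_2$. This gives \eqref{=Ask}, and we obtain an Askey operator $\cD$.

By Proposition \ref{prop:phi} and \eqref{=roots}, $\varphi(t'_n)$ is a polynomial of degree exactly $n$. Let $Q_n$ be its monic multiple. By \eqref{=tprime}, \eqref{=pf} and \eqref{=span}, for all $n\in\nu+\Z$ the $Q_n$ satisfy \eqref{=eig}, \eqref{=cont} and
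\begin{equation}\label{=chain}
zQ_n\in\Span(Q_{n-1},Q_n,Q_{n+1}),\qquad P_n\in\Span(Q_{n-m},\dots,Q_n).
\end{equation}

\subsection{Non-degeneracy at standard indices}
We want the eigenpolynomials of standard degree to form an Askey family. By \eqref{=roots} and the formulas after \eqref{=pf}, it is enough to arrange that $\mu^-_n\ne0$ for standard $n\ge1$, and that $a\notin\Z_{\le1}$ if $d_2=1$.

Let $e=2$, so that $d_3=3+d_2$. Before the construction, keep one root of $w$ at $-1$ and move all the other roots to the left by a large standard integer $h$. This multiplies all the $G_j$ by one polynomial of degree $(d_3-1)h$. If $d_2=1$, then $a$ increases by $3h$, so $a\notin\Z_{\le1}$ and $w(-n-a)\ne0$ for $n\ge1$. If $d_2=0$, then $\mu_n^-$ is a non-constant linear function of $n$, and it is replaced by $\mu^-_{n+2h}$.

Let $e\le1$ and $d_2=1$. Then \eqref{=Ask} does not depend on $a$, so we may take $m$, and with it $a$, as large as we wish.

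Let $e\le1$ and $d_2=0$. Then $\mu^-_n$ is a constant. If it were zero, $Z$ would not raise degrees on $\cV$, and the degrees of the $t_j/t_0$ would be bounded above. But by \eqref{=normal} they tend to infinity as $j\to-\infty$.

\subsection{Descent}
Suppose that $P_l\in V_{[l-m',l]}$ and $P_{l+1}\in V_{[l+1-m',l+1]}$. By \eqref{=3t} and Lemma \ref{lem:tri}, we have $P_{l-1}\in V_{[l-1-m',l+1]}$. The eigenvalues of $\cD$ on polynomials of degree less than $l$ are $\lambda_0,\dots,\lambda_{l-1}$. So $P_{l-1}\in V_{[l-1-m',l-1]}$, unless $\lambda_l$ or $\lambda_{l+1}$ equals some $\lambda_i$ with $0\le i<l-1-m'$. Such a coincidence requires
\begin{equation}\label{=bad}
d_2=1,\qquad a\in\Z^*,\qquad a<0,\qquad 2l+a>m'.
\end{equation}
If \eqref{=bad} fails for all $l\le\nu$ with $m'=m$, then descending induction finishes the proof.

Otherwise $a$ is a negative element of $\Z^*$, and $2\nu+a$ is positive and unlimited. We continue the sequence $Q_n$ downwards. Suppose that the $Q_n$ have been defined for $i\le n\le\nu+3m+3$, that they satisfy \eqref{=eig} and \eqref{=cont}, and that \eqref{=chain} holds whenever its terms are defined. Suppose that $2i+a>m+3$, and let $Q$ be as in Lemma \ref{lem:low}. We claim that $\deg Q=i-1$.

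If not, then $Q$ is zero or an eigenpolynomial of degree $1-i-a$, because $\lambda_r=\lambda_{i-1}$ only for $r=i-1$ and $r=1-i-a$. By \eqref{=3t}, $P_{i-1}$ is a combination of $P_{i+m}$ and $P_{i+m+1}$ with polynomial coefficients of degree at most $m+1$. So it is the sum of an element of $\Span(Q_n:n\ge i)$ and a polynomial of degree at most $m+1-i-a<i-1$. Such a sum cannot have degree $i-1$. This proves the claim.

Thus we obtain $Q_{i-1}$. By \eqref{=3t}, we have $P_{i-1+m}\in\Span(Q_{i-1},\dots,Q_{i+m+1})$, and the last two terms drop out by degree. So the induction continues. It gives $P_l\in V_{[l-m,l]}$ for all $l\le\nu+1$ with $2l+a>3m+3$.

For the remaining $l$, we use the first paragraph with $m'=3m+5$. Hence $P_l\in V_{[l-m',l]}$ for all $l\le\nu$. \qed

\section{The Lommel case}\label{sec:L}
Assume that $R=0$ and $d_1=d_2=d_3=2$. We prove Proposition \ref{prop:key}(L).

Here $S^{-1}=z$, and $s$ acts as $\theta=z\,d/dz$. So $\cA$ is the ring of differential operators on the punctured line, and
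$$\big(w(\theta-1)-z\,p(\theta-j)q(\theta+j)\big)t_j^0=0 .$$
The module defined by such an operator is simple if $pq$ and $w$ have no roots congruent modulo $\Z$ \cite[\S3.2]{Kat}. Hence that module is $\cM$, and $\cM$ is free of rank $4$ over $F[z^{\pm1}]$.

We identify $F$ with $\C$ and put $\cH:=\C(z)\otimes\cM$. The only singular points of $\cM$ are $0$ and $\infty$. The point $\infty$ is regular singular, and the exponents of $t_0^0$ there are the roots of $pq$. At $0$ the exponential parts are $0,0,\pm\kappa z^{-1/2}$ with $\kappa\neq0$, and the exponents of the regular part are congruent to the roots of $w$. See \cite[Ch.~3]{PS} for the formal theory.

\subsection{A tensor decomposition}
Let $\Sol$ be the four-dimensional space of $\cA$-linear maps from $\cM$ to the holomorphic functions on the universal cover of $\C^\times$. Its non-zero elements are injective. The generalized eigenspaces of the monodromy give a decomposition $\Sol=\Sol_p\oplus\Sol_q$ into two planes.

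For $y\in\Sol_q$, we have $y(t_j)=O(|z|^{C-j})$ along rays to $\infty$. Let $y_1,y_2$ be a basis of $\Sol_q$, with $y_2$ an eigenvector of the monodromy. By the recurrence, the determinant
$$y_1(t_j)y_2(t_{j+1})-y_1(t_{j+1})y_2(t_j)$$
does not depend on $j$, up to a non-zero constant factor. It is $O(|z|^{2C-2j})$ for every $j$, so it is zero. Thus $y_1=\rho y_2$ on $\C(z)t_0+\C(z)t_1$, for some meromorphic function $\rho$. This function is not constant, because $t_0$ generates $\cM$.

The slope $y_2(t_1)/y_2(t_0)$ is transcendental over $\C(z)$. Indeed, it is meromorphic on $\mathbb P^1\smallsetminus\{0\}$, so if it were algebraic it would be rational. The functions $y_2(t_j)/y_2(t_0)$ would then be non-zero rational functions with a common denominator, vanishing to unbounded order at $\infty$. This is impossible. In particular, $t_0$ and $t_1$ are independent over $\C(z)$.

If $t$ and $\theta t$ both lie in $\C(z)t_0+\C(z)t_1$, then $(\theta\rho)y_2(t)=0$, so $t=0$. Hence $t_0,t_1,\theta t_0,\theta t_1$ form a basis of $\cH$. For $\mathbf t=(t_0,t_1)^T$, write
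$$\theta^2\mathbf t=2\mathsf A\theta\mathbf t+\mathsf B\mathbf t,\qquad \mathsf A,\mathsf B\in\mathrm{Mat}_2(\C(z)).$$
Both $\mathbf y:=y_2(\mathbf t)$ and $\rho\mathbf y$ solve this system. Therefore
$$\theta\mathbf y=(\mathsf A-\phi)\mathbf y,\qquad\text{where }\phi=\theta^2\rho/(2\theta\rho).$$
Differentiating again shows that $\mathbf y$ is an eigenvector of $\mathsf C:=\mathsf B+\mathsf A^2-\theta\mathsf A$. Its slope is transcendental, so $\mathsf C$ is a scalar. It follows that
$$\cH\cong U\otimes U',\qquad\mathbf t=\mathbf v\otimes\eta,$$
where $U$ is the rank two module given by $\theta\mathbf v=\mathsf A\mathbf v$, and $U'$ is the one given by $\theta^2\eta=\mathsf C\eta$.

The line of $\mathbf y$ is horizontal for $U$. So all the elements of $\Sol_q$ have the same first tensor factor. The same holds for $\Sol_p$, by letting $j\to-\infty$ instead.

\subsection{The constants}
The product of the two determinant forms is a non-degenerate symmetric form on $\Sol$, with values in the solutions of $\Lambda^2U\otimes\Lambda^2U'$. This rank one module has trivial monodromy around all points of $\C^\times$, because $\cH$ does. So the monodromy around the origin and the formal monodromy at $0$ multiply the form by the same number $\mu$.

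The planes $\Sol_p$ and $\Sol_q$ are isotropic, and hence dual to each other. So the eigenvalues of the monodromy on $\Sol_q$ are $\mu$ divided by those on $\Sol_p$.

Let $v_1,v_2$ and $v_1',v_2'$ be formal solutions of $U$ and $U'$ at $0$, with exponential parts $\phi_i$ and $\phi'_i$. The four sums $\phi_i+\phi_l'$ are $0,0,\pm\kappa z^{-1/2}$. Hence $\phi_1\ne\phi_2$ and $\phi_1'\neq\phi_2'$. After renumbering,
$$\phi_1+\phi_2'=\phi_2+\phi_1'=0,\qquad\phi_1-\phi_2=\phi_1'-\phi_2'=\kappa z^{-1/2}.$$
So the formal monodromy exchanges the lines of $v_1v_2'$ and $v_2v_1'$. These lines span the regular part, and the form pairs them non-trivially. Hence the eigenvalues on the regular part are $\pm\sqrt\mu$.

One of these eigenvalues is $1$, because $w(-1)=0$. So $\mu=1$. Modulo $\Z$, the roots are therefore
$$w:\ 0,\ \tfrac12;\qquad p:\ \nu,\ \nu+\gamma;\qquad q:\ -\nu,\ -\nu-\gamma .$$
We choose $\gamma$ in its coset so that $\gamma\notin\Z_{\le0}$. By Proposition \ref{prop:normal}, $\gamma+2\nu\notin\Z$.

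By \eqref{=Lcoef}, the term ratios of $L_n$ and $L_n^*$ are
\begin{gather*}
-\frac{(s-n)(s-n-\gamma+1)(s+n+1)(s+n+\gamma)}{4(s+1)(s+\frac12)},\\
-\frac{(s-n+1)(s-n-\gamma+1)(s+n+1)(s+n+\gamma+1)}{4(s+1)(s+\frac32)} .
\end{gather*}
After rescaling $z$, these are the ratios of pure elements for all $n\in\nu+\Z$. The image of such an element under $\varphi$ is a non-zero internal Laurent polynomial that satisfies the corresponding two-term relation. Its support must start at $k=0$, so it is a multiple of $L_n$ or $L_n^*$. We identify $\cM$ with $\varphi(\cM)$. Then $L_n,L_n^*\in\cM$ for $n\in\nu+\Z$.

\subsection{The Lommel sequence}
Consider the $F[y^{\pm1}]$-span of all the $H_{l,\gamma'}$ with $l\in2\nu+\Z$ and $\gamma'\in\gamma+\Z$. By \eqref{=Lom3} it is stable under $\theta$. By \eqref{=Lom2} and \eqref{=Lom} it is generated by $L_\nu,L_{\nu+1},L_\nu^*,L_{\nu+1}^*$. Taking even parts, we see that these four elements span an $\cA$-submodule of $\cM$ over $F[z^{\pm1}]$. So they form a basis of $\cM$. Write
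$$P_{\nu+i}=u_i(L_\nu,L_{\nu+1})+u_i^*(L^*_\nu,L^*_{\nu+1}),\qquad i=0,1,$$
where $u_i,u_i^*$ are linear forms over $F[z^{\pm1}]$.

For $r=1,2$, the sequences $y_r(L_n)$ and $y_r(L_n^*)$ solve \eqref{=Lrec}, and they decay like $y_r(t_j)$. By the determinant argument above, they equal $\eta_r\ell_n$ and $\eta^*_r\ell_n$, for a single solution $\ell_n$ with transcendental slope. We have $\eta_1\eta_2^*\ne\eta_2\eta_1^*$. Otherwise $y_1=\rho y_2$ on all of $\cM$, and $\rho$ would be constant.

Since $\det(y_r(t_i))=0$, the quadratic form $u_0u_1^*-u_1u_0^*$ vanishes at $(\ell_\nu,\ell_{\nu+1})$. By transcendence, it is zero. By unique factorization, either the rows or the columns of the matrix $\left(\begin{smallmatrix}u_0&u_0^*\\u_1&u_1^*\end{smallmatrix}\right)$ are dependent over $F(z)$. The rows are not, since $t_0$ and $t_1$ are independent.

So there are coprime $A,B\in F[z^{\pm1}]$ such that $P_\nu$ and $P_{\nu+1}$ lie in $F[z^{\pm1}]T_\nu+F[z^{\pm1}]T_{\nu+1}$, where $T_l=AL_l+BL_l^*$. Dividing $A$ and $B$ by a power of $z$, we may replace $F[z^{\pm1}]$ by $F[z]$ here. By \eqref{=Lrec}, both polynomials then lie in $\Span(T_l:|l-\nu|\le C)$.

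\subsection{Descent}
The polynomial $P_\nu$ lies in $\cA L_\nu$ and has degree $\nu$. So $L_\nu[k]\ne0$ for some $k$ at standard distance from $\nu$. By \eqref{=Lcoef} and the conditions on $\gamma$, we get $\gamma+i\ne0$ for all $i$ from $0$ up to $2\nu$ plus any standard integer.

Thus \eqref{=Lrec} holds in the whole range that we need. As in \S\ref{subsec:Lom}, we have $\deg T_l=l+\delta$ in this range, for $l$ above a standard bound. So for a suitable $m$, the inclusion
$$P_n\in\Span(T_{n-\delta-m},\dots,T_{n-\delta})$$
holds for $n=\nu,\nu+1$. If it holds for $n=l,l+1$, then \eqref{=3t} and \eqref{=Lrec} give $P_{l-1}\in\Span(T_{l-1-\delta-m},\dots,T_{l+1-\delta})$. The last two terms drop out by degree. Descending induction completes the proof of Proposition \ref{prop:key}. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:fin}}\label{sec:PfMain}

\subsection{Proof of Theorem \ref{thm:fin}}
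Suppose that for every $i$ there is a counterexample with $m=i$, and take their ultraproduct. The numbers $i$ define an unlimited integer $\iota$. Apply Proposition \ref{prop:key} to the interval of the last $\iota$ indices. We get $\nu>\sN-\iota$, and all the standard constants in the proposition are less than $\iota$. So the conclusion of the theorem holds in the ultraproduct with $m=\iota$. By {\L}o\'s's theorem it holds for some $i$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Clearly (i) implies (ii).

\emph{(ii) implies (iii).} Take the ultraproduct of truncations of the family that end with longer and longer runs. Proposition \ref{prop:key} gives (iii) for all large standard $n$, with a model sequence that has finitely many parameters in $F$. Let $F_0\subset\C$ be the countable field generated by the coefficients of $R$ and of all the $P_n$. The field generated by the parameters over $F_0$ embeds into $\C$ over $F_0$. This embedding preserves the linear relations and the non-vanishing conditions, and so gives (iii).

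\emph{(iii) implies (i).} Let $f_0(n,s)$ be the term ratio of the Askey family, or of $L_n$ in the Lommel case. By \eqref{=eig} or \eqref{=Lcoef}, the coefficients of the corresponding monic polynomial are values of a function $\omega_n(s)$ with $S\omega_n/\omega_n=f_0(n,s)$. This function is an exponential times a quotient of Gamma functions.

Shifts of $n$ or $s$, and the passage from $L_n$ to $L_n^*$, multiply $\omega_n$ by rational functions of $n$ and $s$. Hence there are $g_i\in\C(u,s)$ such that $Q_{n-i}[k]$ is the value of $g_i(n,s)\omega_n(s)$ at $s=k$. This holds for large $n$ and all $k\ge-C$, where $C$ is any fixed constant. If $P_n=\sum_{i=0}^ma_i(n)Q_{n-i}$, then $P_n[k]$ is the value of $g\omega_n$, where
\begin{equation}\label{=g}
g=\sum_{i=0}^ma_i(n)g_i(n,s).
\end{equation}
The degree of $g$ in $s$ is bounded. Clearing the denominators in $S(g\omega_n)=f_0\cdot(Sg/g)\cdot g\omega_n$ gives (i).

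\emph{(iii) is equivalent to (iv).} We use the following remark. If a functional $M'$ kills $P_n$ for all large $n$, then $M'=M(\pi\,\cdot)$ with $\pi=\sum_nM'(P_n)P_n/M(P_n^2)$.

For an Askey family, apply the remark to its moment functional $M'$ to get (W). Conversely, (W) gives $M'(z^iP_n)=0$ for $i<n-\deg\pi$, which is (iii).

Suppose that (iii) holds with a Lommel sequence. Then $A$ and $B$ are coprime in $\C[z^{\pm1}]$, since consecutive $P_n$ are. Choose polynomials $A',B'$ with $AB'-A'B=z^r$, and put $\fs':=(A'+B'\fs_\gamma)/(A+B\fs_\gamma)$. We have
$$(AL_n+BL_n^*)\fs'-(A'L_n+B'L_n^*)=z^r\,\frac{L_n\fs_\gamma-L_n^*}{A+B\fs_\gamma}=O(z^{C-n}).$$
So the functional that sends $P$ to the coefficient of $z^{-1}$ in $P\fs'$ kills $P_n$ for large $n$. It is non-zero, because $\fs'$ is not rational. By the remark, $\pi\fs_M-\fs'$ is a polynomial for some $\pi\ne0$. This gives (L).

Conversely, assume (L). After scaling the matrix, its entries are polynomials and its determinant is $z^r$. There are polynomials $P_n'$ of degree at most $n+C$ with $P_n\pi\fs_M-P_n'=O(z^{C-n})$. Put $X:=B'P_n-BP_n'$ and $Y:=AP_n'-A'P_n$. Multiplying by $A+B\fs_\gamma$ and enlarging $C$, we get
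$$X\fs_\gamma-Y=O(z^{C-n}),\qquad\deg X\le n+C.$$
By the orthogonality of the $L_i$, for large $n$ we have $X=\sum b_iL_i$ and $Y=\sum b_iL_i^*$, with $|i-n|\le C$. Hence
$$z^rP_n=AX+BY=\sum b_i(AL_i+BL_i^*).$$
Comparing degrees gives (iii), for the Lommel sequence defined by $z^{-r}A$ and $z^{-r}B$. \qed

\section{Proof of Theorem \ref{thm:rat} and Corollary \ref{cor:const}}\label{sec:PfRat}

\subsection{Proof of Theorem \ref{thm:rat}}
If the $a_i$ are rational, then the function $g$ in \eqref{=g} lies in $\C(u,s)$. This gives the required relation for large $n$, with $N/D=f_0\cdot Sg/g$. The finitely many remaining $n$ are handled by multiplying $N$ and $D$ by the factors $u-n$.

Conversely, let the family be rational. Its HG orders are bounded, so by Theorem \ref{thm:main} we have $P_n=\sum_{i=0}^ma_i(n)Q_{n-i}$ for large $n$, with $a_0=1$. Choose the model sequence so that $m$ is minimal.

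For large $n$, the function \eqref{=g} satisfies
$$D(n,s)f_0(n,s)\,g(s+1)=N(n,s)\,g(s).$$
Indeed, this is an identity of bounded degree that holds at all but boundedly many of the points $0,\dots,n$. It determines $g$ up to a constant factor. The $g_i(n,s)$ are linearly independent, because the $Q_{n-i}$ are. So $a_1(n),\dots,a_m(n)$ form the unique solution of a linear system whose coefficients are polynomials in $n$. By Cramer's rule they are rational for large $n$. By minimality, $a_m\ne0$.

Let $\mathsf U$ be the shift $n\mapsto n+1$, and put
$$\mathsf J:=\mathsf U+\alpha+\beta\mathsf U^{-1},\qquad \mathsf P:=\sum a_i\mathsf U^{-i}.$$
Let $\mathsf J'$ be the recurrence operator of $\{P_n\}$. Since the $Q_n$ are linearly independent, $\mathsf J'\mathsf P=\mathsf P\mathsf J$ for large $n$. So $\mathsf J$ preserves the $m$-dimensional space $E$ of germs at infinity of sequences killed by $\mathsf P$.

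We claim that no $\mathsf J-\lambda$ is a right factor of $\mathsf P$. If $\mathsf P=\mathsf P'(\mathsf J-\lambda)$, then $P_n=(z-\lambda)(\mathsf P'Q)_n$. This contradicts the coprimality of consecutive $P_n$, unless $\lambda=0$ and $\{Q_n\}$ is a Lommel sequence. In that case $\{zQ_{n-1}\}$ is a Lommel sequence that works with $m-2$, contrary to minimality.

Hence the eigenspaces of $\mathsf J$ in $E$ are one-dimensional. So $E^*\cong\C[z]/(\pi)$ with $\deg\pi=m$, where $z$ acts as the transpose of $\mathsf J$. Evaluation at a large $n$ defines $y(n)\in\C[z]/(\pi)$, with $\mathsf Jy=zy$ and $\mathsf Py=0$. Any $m$ consecutive values of $y$ form a basis.

Divide $\mathsf P$ on the right by $\mathsf J-z$. The remainder is $b_0+b_1\mathsf U$ with $b_0,b_1\in\C(u)[z]$, and
$$b_0(n)y(n)+b_1(n)y(n+1)=0.$$
Let $\lambda$ be a root of $\pi$. By the claim, $b_0$ and $b_1$ do not both vanish at $z=\lambda$. The germ of $y$ modulo $z-\lambda$ is non-zero, so neither of them vanishes there.

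Thus $\rho:=-b_0/b_1$ is a unit. For large $n$ we have $y(n+1)=\rho(n)y(n)$, and $y(n)$ is a unit. Now $\mathsf Jy=zy$ gives (i), the basis property gives (ii), and $\mathsf Py=0$ gives (iii). \qed

\subsection{Proof of Corollary \ref{cor:const}}
For each of the linear forms $\ell=s-u$, $s+u$ and $s$, count the factors $\ell-\kappa$ of a rational function, with signed multiplicities and with $\kappa$ taken modulo $\Z$. This count vanishes on every function $Sg/g$. By Theorem \ref{thm:rat}, the given term ratio therefore has the same counts as $f_0$.

It has two factors with $\ell=s-u$, so $f_0$ is the term ratio of $\{L_n\}$. Comparing with the formula in \S\ref{sec:L}, we get $b\equiv\gamma$ and $d\equiv\frac12$ modulo $\Z$, and the roots of $q$ are congruent to $0$ and $-\gamma$. \qed

\begin{thebibliography}{BCL+}

\bibitem[BCL+]{Para} S.~Z.~Beaulac, N.~Cramp\'e, Q.~Labriet, L.~Morey, R.~I.~Nepomechie, L.~Vinet, \emph{Para families of orthogonal polynomials}, arXiv:2609.38211.

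\bibitem[BGS]{BGS} J.~Bernstein, D.~Gourevitch, S.~Sahi, \emph{On the classification of hypergeometric families of orthogonal polynomials on the real line}, arXiv:2401.14715.

\bibitem[DGM]{DGM} M.~Derevyagin, J.~C.~Garc\'ia-Ardila, F.~Marcell\'an, \emph{Multiple Geronimus transformations}, arXiv:1403.8088.

\bibitem[Gol]{Gol} R.~Goldblatt, \emph{Lectures on the hyperreals}, Graduate Texts in Math. 188, Springer, 1998.

\bibitem[GH]{GH} F.~A.~Gr\"unbaum, L.~Haine, \emph{Orthogonal polynomials satisfying differential equations: the role of the Darboux transformation}, CRM Proc. Lecture Notes 9 (1996), 143--154.

\bibitem[Hah]{Hah} W.~Hahn, \emph{\"Uber Differentialgleichungen f\"ur Orthogonalpolynome}, Monatsh. Math. 95 (1983), 269--274.

\bibitem[Kat]{Kat} N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem[KLS]{KLS} R.~Koekoek, P.~A.~Lesky, R.~F.~Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, 2010.

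\bibitem[Koo]{Koo} T.~H.~Koornwinder, \emph{Orthogonal polynomials with weight function $(1-x)^\alpha(1+x)^\beta+M\delta(x+1)+N\delta(x-1)$}, Canad. Math. Bull. 27 (1984), 205--214.

\bibitem[PWZ]{PWZ} M.~Petkov\v sek, H.~S.~Wilf, D.~Zeilberger, \emph{$A=B$}, A K Peters, 1996.

\bibitem[PS]{PS} M.~van der Put, M.~F.~Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem[TV]{TV} P.~Terwilliger, R.~Vidunas, \emph{Leonard pairs and the Askey--Wilson relations}, J. Algebra Appl. 3 (2004), 411--426.

\bibitem[VS1]{VS1} L.~Verde-Star, \emph{A unified construction of all the hypergeometric and basic hypergeometric families of orthogonal polynomial sequences}, arXiv:2002.07932.

\bibitem[VS2]{VS2} L.~Verde-Star, \emph{Classification of the hypergeometric orthogonal polynomials via their recurrence coefficients}, arXiv:2606.18578.

\bibitem[VZ]{VZ} L.~Vinet, A.~Zhedanov, \emph{Hypergeometric orthogonal polynomials with respect to Newtonian bases}, SIGMA 12 (2016), 048.

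\bibitem[Wat]{Wat} G.~N.~Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem[Zhe]{Zhe} A.~Zhedanov, \emph{Rational spectral transformations and orthogonal polynomials}, J. Comput. Appl. Math. 85 (1997), 67--86.

\end{thebibliography}
\end{document}
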